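\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal rates for the underdamped mean-field Langevin dynamics\\ beyond displacement convexity}
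\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the free energy of the underdamped mean-field Langevin (MFL) dynamics decays exponentially, uniformly over initial laws, if and only if it satisfies a Polyak--\L ojasiewicz inequality. If $\rho$ is the constant of this inequality, $-K$ a lower bound on the displacement curvature of the potential and $\g$ the friction, we obtain the rate $\g\rho/(4(\g^2+\rho+K))$. No relation between $K$ and $\rho$ is required, and no Lipschitz constant enters. The best friction gives the order $\rho/\sqrt{\rho+K}$, which is optimal. For convex potentials with quadratic confinement and no functional inequality, we show that the dynamics spends a time at most $e^{C/\e^2}$ at Wasserstein distance more than $\e$ from equilibrium. This order is optimal too. Both results come from a Lyapunov function built on the Moreau envelope of the free energy.
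\end{abstract}

\noindent\textbf{MSC 2020 Subject Classification:} 60H10, 60J60, 35Q84, 49Q22.\\
\textbf{Key words:} Underdamped mean-field Langevin dynamics, hypocoercivity, Moreau envelope, Polyak--\L ojasiewicz inequality.

\section{Introduction}

Let $F:\Pc_2(\R^n)\to\R$ be a potential on the probability measures with finite second moment, and let $D_mF$ be its intrinsic derivative. This paper concerns the speed at which the underdamped mean-field Langevin (MFL) dynamics
\begin{equation}\label{eq:MFL}
dX_t=V_t\,dt,\qquad dV_t=-\big(D_mF(\mu_t,X_t)+\g V_t\big)dt+\sqrt{2\g}\,dW_t,\qquad \mu_t:=\Lc(X_t),
\end{equation}
approaches equilibrium. Here $\g>0$, $W$ is a Brownian motion in $\R^n$, and we write $m_t:=\Lc(X_t,V_t)$. A general volatility $\sigma$ reduces to this case on dividing $(X,V)$ by $\sqrt\theta$ and $F$ by $\theta:=\sigma^2/(2\g)$. For a linear potential $F(\mu)=\int U\,d\mu$, \eqref{eq:MFL} is the classical Langevin equation, whose invariant density is proportional to $e^{-U(x)-|v|^2/2}$.

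Kazeykina, Ren, Tan and Yang \cite{KRTY} proved two ergodicity theorems for \eqref{eq:MFL}. If $F$ is smooth, quadratically confining and convex along mixtures, then $m_t$ converges in $\cW_1$ to the minimizer of the free energy, with no rate. If the mean-field dependence is small, a coupling gives exponential convergence; see also \cite{GLM,Schuh}. Chen, Lin, Ren and Wang \cite{CLRW} then obtained exponential convergence for convex $F$ under a uniform logarithmic Sobolev inequality (LSI). Monmarch\'e and Reygner \cite{MR} worked directly with the nonlinear LSI, also called the Polyak--\L ojasiewicz (P\L) inequality, including its local versions. Both papers use Villani's method \cite{Vil}, and their rates deteriorate with the Lipschitz constants of $D_mF$.

Entropic rates of optimal order are recent. Lu \cite{Lu} proved the rate $\sqrt\rho$ in the linear case when $U$ is convex and $\rho$ is the LSI constant. Monmarch\'e \cite{Mon} extended this to displacement convex $F$. In the linear case Li and Lu \cite{LL} allowed $\nabla^2U\ge-K$, provided that $K$ is smaller than the constant of a Talagrand inequality. These hypotheses exclude a deep double well, for which $\rho$ is exponentially small compared with $K$. They also exclude typical neural network losses, which are convex along mixtures but not along geodesics.

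Our first objective is to remove this restriction. For a potential with displacement curvature at least $-K$, and a P\L\ constant $\rho$, we prove in Theorem~\ref{thm:exp} that the excess free energy satisfies
\begin{equation}\label{eq:intro}
\fF(m_t)\le4\exp\Big(-\frac{\g\rho\,t}{4(\g^2+\rho+K)}\Big)\fF(m_0)\qquad\text{for all }\g,\rho>0,\ K\ge0 .
\end{equation}
We also prove that the P\L\ inequality is necessary for an estimate of this form. To our knowledge \eqref{eq:intro} is new even for linear $F$. In the setting of \cite{CLRW} it gives a rate free of the Lipschitz constant of the interaction.

Our second objective is to quantify the convex theorem of \cite{KRTY} without adding any hypothesis. Its assumptions do not imply a P\L\ inequality, so none of the rates above applies. Theorem~\ref{thm:erg} gives, under weaker assumptions,
\[
\mathrm{Leb}\big\{t\ge0:\ \cW_1(m_t,m_*)>\e\big\}\le e^{C/\e^2},
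\]
where $m_*$ is the equilibrium. Proposition~\ref{prop:opt} shows that this bound, and \eqref{eq:intro} with the best friction, have the right order.

Let us describe the method. The correction to the free energy used in \cite{Lu,Mon,LL} is the time derivative of $\frac12\cW_2^2(\mu_t,\mu_*)$, where $\mu_*$ is the spatial equilibrium. Negative curvature then produces an error $\frac K2\cW_2^2(\mu_t,\mu_*)$, which the free energy can absorb only for small $K$. We differentiate the Moreau envelope of the spatial free energy instead. In effect $\mu_t$ is compared with its own proximal point, and the quadratic penalty in the envelope absorbs the error for every $K$. This yields a dissipation estimate, Theorem~\ref{thm:decay}, which involves no functional inequality and underlies both results.

\paragraph{More related works}
The second order inequality of Proposition~\ref{prop:EVI} is the mean-field version of the kinetic evolution variational inequality of Li and Lu \cite[Theorem 1.2]{LL}, and the computation behind it is due to Lu \cite{Lu}. We give a full proof because the force depends on the law. In the linear case, the order $\rho/\sqrt{\rho+K}$ is known in $L^2$, with $\rho$ the Poincar\'e constant \cite{CLW,FLL}. Our corrector can be seen as a nonlinear counterpart of the resolvent corrector of Dolbeault, Mouhot and Schmeiser \cite{DMS}. Moreau envelopes serve as potential functions in weakly convex optimization on $\R^n$ \cite{DD}, also for methods with momentum \cite{MJ}. Qualitative convergence for non-convex pair interactions is studied in \cite{DT}.

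\medskip
Section~\ref{sec:main} states the results. Section~\ref{sec:app} applies them to two-layer networks and presents the examples of optimality. The proofs are in Section~\ref{sec:proofs}.

\section{Ergodicity and rates of convergence}\label{sec:main}

\subsection{Preliminaries}

We write $\cW_p$ for the $p$-Wasserstein distance, $\cN$ for the standard Gaussian law on $\R^n$, and $m^X$ for the first marginal of $m\in\Pc_2(\R^n\times\R^n)$. Measures are identified with their densities. The entropy is $H(\mu):=\int\mu\log\mu$, equal to $+\infty$ if there is no density, and $H(\cdot|\cdot)$ is the relative entropy. Both are lower semicontinuous for $\cW_2$, the latter jointly.

Throughout, $F$ has a linear derivative $U_\mu(x)=\frac{\delta F}{\delta m}(\mu,x)$, of class $C^1$ in $x$ and normalized by $U_\mu(0)=0$:
\[
F(\nu)-F(\mu)=\int_0^1\!\!\int U_{(1-s)\mu+s\nu}\,d(\nu-\mu)\,ds,\qquad D_mF(\mu,x):=\nabla U_\mu(x).
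\]
The word \emph{convex}, applied to $F$, refers to the mixtures $(1-s)\mu+s\nu$. When $e^{-U_\mu}$ is integrable, $\hat\mu$ denotes the probability density proportional to it.

\subsection{The dynamics and its free energy}

\begin{assum}\label{as:main}
\textup{(i)} There is $L>0$ such that
\[
|D_mF(\mu,x)-D_mF(\nu,y)|\le L\big(\cW_2(\mu,\nu)+|x-y|\big).
\]
\textup{(ii)} $F+H$ is bounded from below on $\Pc_2(\R^n)$.

\noindent\textup{(iii)} The constant $K\ge0$ is such that, for every $\cW_2$-optimal coupling $(X,Y)$ of any $\mu,\nu\in\Pc_2(\R^n)$,
\begin{equation}\label{eq:K}
F(\nu)\ge F(\mu)+\E\big[D_mF(\mu,X)\cdot(Y-X)\big]-\frac K2\cW_2^2(\mu,\nu).
\end{equation}
\end{assum}

Under (i), the map $X\mapsto F(\Lc(X))$ is differentiable on $L^2$, with the $2L$-Lipschitz gradient $D_mF(\Lc(X),X)$. So (iii) always holds with $K=2L$, but the best $K$ may be far smaller. Condition (i) also ensures that \eqref{eq:MFL} has a unique solution, that $m_t$ depends continuously on $m_0$ in $\cW_2$, and that finite moments propagate; see \cite[Chapters 4 and 5]{CD}.

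We split the free energy into a position part and a velocity part:
\[
\cE(\mu):=F(\mu)+H(\mu)-\inf(F+H),\qquad \cV(m):=H(m\,|\,m^X\otimes\cN),\qquad \fF(m):=\cE(m^X)+\cV(m).
\]
Thus $\fF(m)$ is the free energy $F(m^X)+\frac12\int|v|^2dm+H(m)$ of \cite{KRTY} minus its infimum. We also use the Fisher information and, for $\tau>0$, the Moreau envelope:
\[
\cI(\mu):=\int\big|\nabla\log\mu+D_mF(\mu,\cdot)\big|^2d\mu,\qquad
\cE_\tau(\mu):=\inf_{\nu\in\Pc_2(\R^n)}\Big\{\cE(\nu)+\frac{\cW_2^2(\mu,\nu)}{2\tau}\Big\}.
\]
Here $\cI(\mu):=\infty$ unless $\mu\in W^{1,1}_{\rm loc}$. Note that $0\le\cE_\tau\le\cE$.

\subsection{Decay of the free energy and ergodicity without a functional inequality}

The usual dissipation of $\fF$ controls only $\cV$. The next theorem adds control of the positions, through the gap $\cE-\cE_\tau$.

\begin{thm}\label{thm:decay}
Let Assumption~\ref{as:main} hold, let $\tau:=(\g^2+K)^{-1}$, and suppose $\fF(m_0)<\infty$. Then $t\mapsto\fF(m_t)$ is non-increasing and
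\begin{equation}\label{eq:decay}
\int_0^\infty\Big(\cV(m_t)+\cE(\mu_t)-\cE_\tau(\mu_t)\Big)dt\le\frac4\g\,\fF(m_0).
\end{equation}
\end{thm}

\begin{assum}\label{as:conf}
There are $L,\lambda,C_0>0$ such that
\[
|D_mF(\mu,x)-D_mF(\nu,y)|\le L\big(\cW_1(\mu,\nu)+|x-y|\big),\qquad F(\mu)\ge\lambda\int|x|^2d\mu-C_0 .
\]
\end{assum}

This assumption implies Assumption~\ref{as:main}, and it is implied by \cite[Assumption 2.6]{KRTY}. Lemma~\ref{lem:static} shows that it makes $\hat\mu$ well defined. Let $\cS:=\{\mu\otimes\cN:\mu=\hat\mu\}$ be the set of Gibbs states.

\begin{thm}\label{thm:erg}
Let Assumption~\ref{as:conf} hold and let $E_0>0$. There is a constant $C$, depending only on $(F,n,\g,E_0)$, such that the following hold whenever $\fF(m_0)\le E_0$ and $\e\in(0,1]$.

\noindent\textup{(i)} The set $\cS$ is nonempty, the $\cW_1$-distance from $m_t$ to $\cS$ tends to $0$, and
\[
\mathrm{Leb}\big\{t\ge0:\ \cW_1(m_t,\hat\mu_t\otimes\cN)>\e\big\}\le e^{C/\e^2}.
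\]
\textup{(ii)} If $F$ is convex, then $\cS=\{m_*\}$, where $m_*$ is the unique minimizer of $\fF$. Moreover
\[
\mathrm{Leb}\big\{t\ge0:\ \cW_1(m_t,m_*)>\e\big\}\le e^{C/\e^2},\qquad
\frac1T\int_0^T\cW_1(m_t,m_*)\,dt\le\frac C{\sqrt{\log T}}\quad(T\ge2).
\]
\end{thm}

\begin{rem}
In particular $\cW_1(m_t,m_*)\to0$ for convex $F$, which is the convergence in \cite[Theorem 2.11]{KRTY}. By (i) it suffices that there be only one Gibbs state. The quantitative bounds concern the time spent away from equilibrium; we do not claim a rate at each fixed time.
\end{rem}

\subsection{Exponential ergodicity}

The P\L\ inequality with constant $\rho>0$ reads
\begin{equation}\label{eq:PL}
2\rho\,\cE(\mu)\le\cI(\mu)\qquad\text{for all }\mu\in\Pc_2(\R^n).
\end{equation}
For linear $F$ it is the LSI for the measure proportional to $e^{-U}$.

\begin{thm}\label{thm:exp}
Let Assumption~\ref{as:main} hold.

\noindent\textup{(i)} If \eqref{eq:PL} holds and $\fF(m_0)<\infty$, then for all $t\ge0$
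\begin{equation}\label{eq:exp}
\fF(m_t)\le4e^{-ct}\fF(m_0),\qquad c:=\frac{\g\rho}{4(\g^2+\rho+K)} .
\end{equation}
In particular $c=\rho/(8\sqrt{\rho+K})$ for $\g=\sqrt{\rho+K}$. Moreover, there is an invariant law $m_\infty$, which minimizes $\fF$, such that $\cW_2(m_t,m_\infty)\le(1+2/c)\sqrt{8\fF(m_0)}\,e^{-ct/2}$.

\noindent\textup{(ii)} Conversely, suppose that for some $\g,T>0$ we have $\fF(m_T)\le\frac12\fF(m_0)$ for all $m_0$. Then \eqref{eq:PL} holds with a constant $\rho>0$ depending only on $T$ and $K$.
\end{thm}

Convex potentials and weak interactions are both covered by the following criterion.

\begin{cor}\label{cor:flat}
Let Assumption~\ref{as:main}\,\textup{(i)} hold. Suppose that there are $K_0\ge0$ and $\rho_0>\iota\ge0$ such that, for all $\mu,\nu\in\Pc_2(\R^n)$:
\begin{enumerate}
\item[\rm(a)] $U_\mu+\frac{K_0}2|\cdot|^2$ is convex;
\item[\rm(b)] $\hat\mu$ is well defined and satisfies the LSI with constant $\rho_0$;
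\item[\rm(c)] $F(\nu)\ge F(\mu)+\int U_\mu\,d(\nu-\mu)-\frac\iota2\cW_2^2(\mu,\nu)$.
\end{enumerate}
Then Theorem~\ref{thm:exp}\,\textup{(i)} applies with
\[
c=\frac{\g(\rho_0-\iota)}{4(\g^2+\rho_0+K_0)} .
\]
\end{cor}

\begin{rem}[Comparison with earlier rates]
Condition (c) holds with $\iota=0$ if $F$ is convex. Corollary~\ref{cor:flat} therefore applies under the hypotheses of \cite[Theorem 2.1]{CLRW}. It removes from that result the initial Fisher information, the Lipschitz constant in the measure, and the upper bound on $\nabla^2U_\mu$ from the constants. Condition (c) also holds if $\mu\mapsto D_mF(\mu,x)$ is $\iota$-Lipschitz for $\cW_1$, as in \cite[Theorem 2.16]{KRTY}. That theorem is a contraction between two arbitrary solutions, a statement we do not address. For $K=0$, \eqref{eq:exp} has the order found in \cite{Lu,Mon}. Those two papers also allow certain non-Lipschitz forces.
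\end{rem}

\begin{rem}[Linear potentials of arbitrary growth]\label{rem:linear}
Let $F(\mu)=\int U\,d\mu$, where $U\in C^\infty$, $\nabla^2U\ge-K$, and the measure proportional to $e^{-U}$ satisfies the LSI. In this case the inequalities \eqref{eq:diss} and \eqref{eq:EVI} below are proved in \cite{LL}, for all data of finite entropy and with no upper bound on $\nabla^2U$. The rest of our proof of \eqref{eq:exp} uses only these, the bound \eqref{eq:speed} and Lemma~\ref{lem:envelope}, and the last two need no Lipschitz bound for linear $F$. Hence \eqref{eq:exp} holds for all such $U$.
\end{rem}

\section{Application and optimality}\label{sec:app}

\subsection{Two-layer networks}

Let $P$ be the law of the data $(y,z)$, let $\lambda>0$, and consider the regularized risk
\[
F(\mu)=\int\ell\Big(y,\int\varphi(x,z)\,\mu(dx)\Big)P(dy,dz)+\frac\lambda2\int|x|^2d\mu .
\]
Suppose that $|\varphi|\le M_0$, that $\nabla_x\varphi$ is bounded, and that $\|\nabla_x^2\varphi\|\le M_2$. Suppose also that $\ell(\cdot,0)$ is $P$-integrable and that $\ell(y,\cdot)$ is convex and $B$-Lipschitz, with a derivative that is Lipschitz uniformly in $y$. Then $F$ is convex and $\nabla^2U_\mu\ge\lambda-BM_2$. The oscillation of $U_\mu-\frac\lambda2|\cdot|^2$ is at most $2BM_0$, so the Holley--Stroock perturbation lemma gives (b). Corollary~\ref{cor:flat} applies with
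\[
\iota=0,\qquad\rho_0=\lambda e^{-2BM_0},\qquad K_0=(BM_2-\lambda)_+ .
\]
The rate does not depend on the curvature of $\ell$. It is therefore uniform along smooth convex $1$-Lipschitz approximations of the absolute loss or the hinge loss, along which the Lipschitz constant of $D_mF$ in the measure is in general unbounded.

\subsection{Optimality of the rates}

Both rates are optimal already for linear potentials in dimension one. There $m_*=\mu_*\otimes\cN$ with $\mu_*\propto e^{-U}$, and $\fF=H(\cdot|m_*)$.

\begin{prop}\label{prop:opt}
\textup{(i)} There is a universal constant $C$ with the following property. For all $\rho>0$ and $K\ge0$ there is a smooth $U$, with $U''$ bounded and $U''\ge-K$, which satisfies \eqref{eq:PL} and is such that, whatever $\g>0$, an estimate $\fF(m_t)\le Be^{-ct}\fF(m_0)$ valid for all $m_0$ and $t$ forces
\[
c\le C\log(8B)\,\frac\rho{\sqrt{\rho+K}} .
\]
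\textup{(ii)} There is a smooth $U\ge x^2$ with bounded $U''$ such that, for every small $\e>0$, some $m_0$ with $\fF(m_0)\le2$ and finite moments of all orders satisfies
\[
\cW_1(m_t,m_*)>\e\qquad\text{for all }t\le\tfrac12e^{1/(400\e^2)}\text{ and all }\g>0 .
\]
\end{prop}

The potential in (ii) satisfies the hypotheses of \cite[Theorem 2.11]{KRTY}. Part (i) concerns the rate optimized over $\g$; we do not claim that \eqref{eq:exp} is sharp for every small friction.

\section{Proofs}\label{sec:proofs}

Assumption~\ref{as:main} is in force in Sections~\ref{sec:marg} and \ref{sec:pdecay}. We write $b(t,x):=D_mF(\mu_t,x)$. We call $m_0$ \emph{regular} if $\fF(m_0)<\infty$ and all its moments are finite.

\subsection{Properties of the marginal distributions}\label{sec:marg}

Gaussian laws maximize $-H$ at given covariance. Hence a law $\pi$ on $\R^n$ with mean $u$ and covariance $\Sigma$ satisfies
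\begin{equation}\label{eq:gauss}
|u|^2+\big(\tr\Sigma-n-\log\det\Sigma\big)\le2H(\pi|\cN),
\end{equation}
and the bracket is nonnegative. The curve $\mu_t$ solves the continuity equation with velocity $\E[V_t|X_t=x]$. By \eqref{eq:gauss} and \cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{eq:speed}
\cW_2(\mu_s,\mu_t)\le\int_s^t\sqrt{2\cV(m_r)}\,dr .
\end{equation}
Talagrand's inequality for $\cN$, applied conditionally on the position, gives
\begin{equation}\label{eq:tal}
\cW_2(m,m^X\otimes\cN)\le\sqrt{2\cV(m)} .
\end{equation}

For smooth $F$ the next lemma follows from \cite[Theorem 2.9]{KRTY} and the Gaussian LSI. We give a proof that needs no smoothness.

\begin{lem}\label{lem:diss}
If $\fF(m_0)<\infty$, then for $0\le s\le t$
\begin{equation}\label{eq:diss}
\fF(m_t)+2\g\int_s^t\cV(m_r)\,dr\le\fF(m_s).
\end{equation}
\end{lem}

\begin{proof}
By the flow property we may take $s=0$. Set
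\[
S(m):=H(m^X)+\cV(m)=H(m)+\tfrac12\textstyle\int|v|^2dm+\tfrac n2\log2\pi .
\]
Let $h=t/N$ and $t_k=kh$. Starting from $(X^0,V^0)=(X_0,V_0)$, define
\begin{gather*}
X^{k+1}=X^k+hV^k,\qquad\widetilde V^k=V^k-h\,b(t_k,X^{k+1}),\\
V^{k+1}=e^{-\g h}\widetilde V^k+\sqrt{2\g}\int_{t_k}^{t_{k+1}}e^{-\g(t_{k+1}-r)}dW_r,
\end{gather*}
and let $m^k$ be the law of $(X^k,V^k)$. The first two steps are shears and preserve Lebesgue measure. They leave $H$ unchanged, so they change $S$ by $-h\E[V^k\cdot b(t_k,X^{k+1})]+O(h^2)$. The third step fixes the position and applies the Ornstein--Uhlenbeck semigroup to the conditional velocity laws. By the Gaussian LSI it multiplies $\cV$ by at most $e^{-2\g h}$. It thus lowers $S$ by at least $(e^{2\g h}-1)\cV(m^{k+1})\ge2\g h\cV(m^{k+1})$. Summing,
\[
S(m^N)+2\g h\sum_{k=1}^N\cV(m^k)\le S(m_0)-h\sum_{k=0}^{N-1}\E\big[V^k\cdot b(t_k,X^{k+1})\big]+O(h).
\]
Since $b$ is Lipschitz on $[0,t]\times\R^n$, the usual Gronwall argument shows that the scheme converges to $(X,V)$ in $L^2$, uniformly on the grid. Lower semicontinuity and Fatou's lemma give
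\[
S(m_t)+2\g\int_0^t\cV(m_r)\,dr\le S(m_0)-\int_0^t\E[V_r\cdot b(r,X_r)]\,dr .
\]
The last integral equals $F(\mu_t)-F(\mu_0)$.
\end{proof}

\begin{prop}\label{prop:EVI}
Let $m_0$ be regular, let $\cE(\nu)<\infty$, and set $D(t):=\frac12\cW_2^2(\mu_t,\nu)$. Then, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:EVI}
D''+\g D'\le\cE(\nu)-\cE(\mu_t)+KD+2\cV(m_t).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: smoothing the position.} Fix $\delta>0$. Let $Z\sim\cN$ be independent of the process, put $X_t^\delta:=X_t+\delta Z$, and let $g$ be the density of $\delta Z$. Then $X^\delta_t$ has the bounded positive density $p_t(y)=\E[g(y-X_t)]$. Define
\[
u_t(y):=\E[V_t|X_t^\delta=y],\qquad\Sigma_t(y):=\mathrm{Cov}(V_t|X_t^\delta=y),\qquad\beta_t(y):=\E[b(t,X_t)|X^\delta_t=y].
\]
The functions $pu$, $p(\Sigma+u\otimes u)$ and $p\beta$ are the expectations of $g(y-X_t)$ times $V_t$, $V_t\otimes V_t$ and $b(t,X_t)$. They are smooth in $y$, with derivatives jointly continuous in $(t,y)$. It\^o's formula gives
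\[
\partial_tp+\dv(pu)=0,\qquad\partial_t(pu)+\dv(p\,u\otimes u+p\Sigma)=-\g pu-p\beta .
\]
Hence $u$ is $C^1$ in $(t,y)$, and
\begin{equation}\label{eq:acc}
a:=\partial_tu+(u\cdot\nabla)u=-\g u-\beta-p^{-1}\dv(p\Sigma).
\end{equation}
Differentiate $p\Sigma=\E[(V_t-u(y))^{\otimes2}g(y-X_t)]$ in $y$. The terms containing $\nabla u$ vanish, and we find
\[
p^{-1}\dv(p\Sigma)(y)=-\delta^{-1}\E\big[(V_t-u(y))\,\big((V_t-u(y))\cdot Z\big)\,\big|\,X^\delta_t=y\big].
\]
All moments of $(X_t,V_t)$ are locally bounded in $t$. So are, therefore, the $L^2(p_t)$ norms of $u$, $\Sigma$, $p^{-1}\dv(p\Sigma)$ and $a$.

\smallskip
\emph{Step 2: the second derivative of the distance.} By \cite[Proposition 8.1.8]{AGS}, the flow $Y_t$ of the locally Lipschitz field $u$ exists globally from $p_0$-almost every point, and it pushes $p_0$ to $p_t$. We have $Y'_t=u_t(Y_t)$ and $Y''_t=a_t(Y_t)$. By Step~1, $t\mapsto Y_t$ belongs to $W^{2,\infty}_{\rm loc}$ with values in $L^2(p_0)$. By Brenier's theorem,
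\[
D_\delta(t):=\tfrac12\cW_2^2(p_t,\nu)=\min\big\{\tfrac12\|Y_t-\zeta\|_{L^2(p_0)}^2:\ \zeta\text{ pushes }p_0\text{ to }\nu\big\}.
\]
The minimum is attained at $\zeta=\nabla\psi(Y_t)$, where $\psi=\psi_t$ is convex and $\nabla\psi$ pushes $p_t$ to $\nu$. The functions under the minimum have second derivatives locally bounded above, uniformly in $\zeta$. Thus $D_\delta$ is locally semiconcave. It has a second order expansion at almost every $t$, and its distributional second derivative is at most the pointwise one.

Fix such a $t$ at which $Y'$ is also differentiable, with derivative $a_t(Y_t)$. The function $s\mapsto\frac12\|Y_s-\nabla\psi(Y_t)\|^2$ touches $D_\delta$ from above at $s=t$. With $\xi(y):=y-\nabla\psi(y)$, \eqref{eq:acc} gives
\begin{equation}\label{eq:touch}
D_\delta''+\g D_\delta'\le\int\big(|u|^2+\xi\cdot(a+\g u)\big)p=\int|u|^2p-\int\xi\cdot\dv(p\Sigma)-\int\xi\cdot\beta\,p .
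\end{equation}

\smallskip
\emph{Step 3: the pressure term.} The laws $\Lc(X^\delta_t,V_t)$ and $p_t\otimes\cN$ are the images of $m_t$ and $\mu_t\otimes\cN$ under one Markov kernel. The data processing inequality and \eqref{eq:gauss} give
\begin{equation}\label{eq:cov}
\int\big(|u|^2+\tr\Sigma-n-\log\det\Sigma\big)p\le2\cV(m_t)<\infty .
\end{equation}
Since $p>0$, the convex function $\psi$ is finite everywhere. Its distributional Hessian is $A\,dy$ plus a positive semidefinite singular measure. The Monge--Amp\`ere equation $p=\nu(\nabla\psi)\det A$ holds almost everywhere \cite[Theorem 4.4]{McC}. Thus $A$ is positive definite, $\log\det A\in L^1(p)$, and
\[
-\int p\log\det A=H(\nu)-H(p).
\]
Let $\chi_R=\chi(\cdot/R)$ be a smooth cutoff, with $0\le\chi\le1$ and $\chi=1$ near $0$. We integrate by parts and drop the singular part, which has the right sign because $\Sigma\ge0$:
\[
-\int\chi_R\,\xi\cdot\dv(p\Sigma)\le\int\chi_R\,p\tr(\Sigma-\Sigma A)+\frac CR\|\xi\|_{L^2(p)}\|\Sigma\|_{L^2(p)} .
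\]
Since $\tr(\Sigma A)\ge n+\log\det(\Sigma A)$, we have $\tr(\Sigma-\Sigma A)\le\tr\Sigma-n-\log\det\Sigma-\log\det A$. The right side is in $L^1(p)$. Letting $R\to\infty$ and using \eqref{eq:cov},
\begin{equation}\label{eq:press}
\int|u|^2p-\int\xi\cdot\dv(p\Sigma)\le2\cV(m_t)+H(\nu)-H(p_t).
\end{equation}

\smallskip
\emph{Step 4: the force.} We have $\|b(t,X_t)-D_mF(p_t,X^\delta_t)\|_{L^2}\le2L\delta\sqrt n$. By \eqref{eq:K},
\[
-\int\xi\cdot\beta\,p=-\E\big[\xi(X^\delta_t)\cdot b(t,X_t)\big]\le F(\nu)-F(p_t)+KD_\delta+2L\delta\sqrt{2nD_\delta}.
\]
With \eqref{eq:touch} and \eqref{eq:press}, this gives, in distributions,
\[
D_\delta''+\g D'_\delta\le\cE(\nu)-\cE(p_t)+KD_\delta+2\cV(m_t)+2L\delta\sqrt{2nD_\delta}.
\]
As $\delta\to0$, $D_\delta\to D$ locally uniformly and $\liminf\cE(p_t)\ge\cE(\mu_t)$. Since $\cE\ge0$, Fatou's lemma yields \eqref{eq:EVI}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}\label{sec:pdecay}

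The next proposition is the central step. Let $\tau=(\g^2+K)^{-1}$ and $\Phi(t):=\cE_\tau(\mu_t)$.

\begin{prop}\label{prop:lyap}
Let $m_0$ be regular. Then $\Phi$ is locally Lipschitz, and the function
\[
\Lambda(t):=\fF(m_t)+\frac{\g\tau}2\big(\Phi'(t)+\g\Phi(t)\big)
\]
satisfies, almost everywhere and in distributions respectively,
\begin{equation}\label{eq:lyap}
\tfrac12\fF(m_t)\le\Lambda(t)\le2\fF(m_t),\qquad\Lambda'\le-\frac\g2\big(\fF(m_t)-\Phi\big).
\end{equation}
\end{prop}

\begin{proof}
The function $\sqrt{\cE_\tau}$ is an infimum of $(2\tau)^{-1/2}$-Lipschitz functions for $\cW_2$, so it has the same property. By \eqref{eq:speed}, $\Phi$ is locally Lipschitz and
\[
|\Phi'|\le2\sqrt{\Phi\,\cV(m_t)/\tau}\le\big(\Phi+\cV(m_t)\big)/\sqrt\tau\le\fF(m_t)/\sqrt\tau .
\]
Since $\g^2\tau\le1$ and $0\le\Phi\le\fF(m_t)$, the two-sided bound follows.

For $\cE(\nu)<\infty$ put $G_\nu(t):=\cE(\nu)+\cW_2^2(\mu_t,\nu)/(2\tau)$, so that $\Phi=\inf_\nu G_\nu$. Because $K\le1/\tau$, the term $\cE(\nu)+KD$ in \eqref{eq:EVI} is at most $G_\nu$. Hence
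\begin{equation}\label{eq:super}
\tau(G_\nu''+\g G_\nu')-G_\nu\le r,\qquad r(t):=2\cV(m_t)-\cE(\mu_t).
\end{equation}
The function $r$ is bounded by Lemma~\ref{lem:diss}, and it does not depend on $\nu$.

We claim that \eqref{eq:super} passes to the infimum. Let $w\in W^{2,\infty}_{\rm loc}$ solve $\tau(w''+\g w')-w=r$, and let $\alpha_1<\alpha_2$ be the roots of $\tau(\alpha^2+\g\alpha)=1$. For a continuous $G$, write $G(t)-w(t)=e^{\alpha_1t}\phi(s)$ with $s=e^{(\alpha_2-\alpha_1)t}$. Then
\[
\tau(G''+\g G')-G-r=\tau(\alpha_2-\alpha_1)^2e^{\alpha_1t}s^2\phi''(s).
\]
So $G$ satisfies \eqref{eq:super} if and only if $\phi$ is concave. A finite infimum of concave functions is concave, which proves the claim:
\[
\tau(\Phi''+\g\Phi')\le\Phi-\cE(\mu_t)+2\cV(m_t).
\]
By Lemma~\ref{lem:diss}, $\frac d{dt}\fF(m_t)\le-2\g\cV(m_t)$ in distributions. Therefore
\[
\Lambda'\le-\g\cV(m_t)-\frac\g2\big(\cE(\mu_t)-\Phi\big)\le-\frac\g2\big(\fF(m_t)-\Phi\big).\qedhere
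\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Monotonicity is in Lemma~\ref{lem:diss}. For regular $m_0$, integrating \eqref{eq:lyap} gives \eqref{eq:decay}, since $0\le\Lambda\le2\fF(m_0)$. In general, let $m_0^k$ be $m_0$ conditioned on the ball of radius $k$. These laws are regular, and
\begin{equation}\label{eq:approx}
\fF(m_0^k)\to\fF(m_0),\qquad\cW_2(m^k_t,m_t)\to0\quad\text{for every }t .
\end{equation}
The functional $\fF$ is lower semicontinuous and $\cE_\tau$ is continuous, so Fatou's lemma concludes the proof.
\end{proof}

To use the theorem we need to relate the envelope to the Fisher information.

\begin{lem}\label{lem:ekeland}
Let $\tau,\eta>0$ and $\mu\in\Pc_2(\R^n)$. Put $G(\nu):=\cE(\nu)+\cW_2^2(\mu,\nu)/(2\tau)$, and suppose that $G(\nu_0)\le\cE_\tau(\mu)+\eta^2$. Then there is $\nu$ with
\[
G(\nu)\le G(\nu_0),\qquad\cW_2(\nu,\nu_0)\le\eta,\qquad\sqrt{\cI(\nu)}\le\eta+\cW_2(\mu,\nu)/\tau .
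\]
\end{lem}

\begin{proof}
The function $G$ is nonnegative and lower semicontinuous on the complete space $(\Pc_2,\cW_2)$. Ekeland's principle \cite{Eke} provides $\nu$ with the first two properties and with $G(\nu')\ge G(\nu)-\eta\cW_2(\nu',\nu)$ for all $\nu'$. Take for $\nu'$ the image of $\nu$ under $x\mapsto x+s\zeta(x)$, where $\zeta\in C^\infty_c(\R^n;\R^n)$. Then $\cW_2(\nu',\nu)\le|s|\|\zeta\|_{L^2(\nu)}$, and a change of variables gives
\[
\cE(\nu')=\cE(\nu)+s\int\big(D_mF(\nu,\cdot)\cdot\zeta-\dv\zeta\big)d\nu+O(s^2).
\]
Letting $s\to0$ from both sides, we see that the last integral is at most $(\eta+\cW_2(\mu,\nu)/\tau)\|\zeta\|_{L^2(\nu)}$ in absolute value. The Riesz representation theorem gives the bound on $\cI(\nu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:erg}}

Assumption~\ref{as:conf} is in force. Part (ii) of the next lemma is a truncation argument of the kind used for weak Poincar\'e inequalities \cite{RW}.

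\begin{lem}\label{lem:static}
For each $M>0$ there is $C$ such that, for all $\mu,\nu$ with second moments at most $M$, the laws $\hat\mu,\hat\nu$ are well defined and:
\begin{enumerate}
\item[\rm(i)] $\cW_1(\hat\mu,\hat\nu)\le C\cW_1(\mu,\nu)$;
\item[\rm(ii)] $\cW_1(\nu,\hat\nu)\le C/R+e^{CR^2}\sqrt{\cI(\nu)}$ for all $R\ge1$;
\item[\rm(iii)] if $F$ is convex and $\nu=\hat\nu$, then $\cW_1(\mu,\nu)\le C\cW_1(\mu,\hat\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $U_\mu-U_\nu$ vanishes at $0$ and is $L\cW_1(\mu,\nu)$-Lipschitz. Fix $x$ and set $\pi_s:=(1-s)\delta_0+s\delta_x$. Then $\cW_1(\pi_s,\delta_0)=s|x|$, and
\[
\lambda s|x|^2-C_0-F(\delta_0)\le F(\pi_s)-F(\delta_0)=\int_0^sU_{\pi_r}(x)\,dr\le sU_{\delta_0}(x)+\tfrac12Ls^2|x|^2 .
\]
The choice $s=\min(1,\lambda/L)$ gives $U_{\delta_0}\ge\frac\lambda2|x|^2-C$. Hence, uniformly in $\mu$,
\begin{equation}\label{eq:growth}
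\tfrac\lambda4|x|^2-C\le U_\mu(x)\le C(1+|x|^2).
\end{equation}
So $\hat\mu$ is well defined, and $\int e^{\lambda|x|^2/8}d\hat\mu\le C$. By \cite{BV}, such a Gaussian moment bound implies $\cW_1^2(\cdot,\hat\mu)\le CH(\cdot|\hat\mu)$. Therefore
\begin{equation}\label{eq:sym}
\cW_1^2(\hat\mu,\hat\nu)\le C\big(H(\hat\mu|\hat\nu)+H(\hat\nu|\hat\mu)\big)=C\int(U_\mu-U_\nu)\,d(\hat\nu-\hat\mu).
\end{equation}

(i) The last integral is at most $L\cW_1(\mu,\nu)\cW_1(\hat\mu,\hat\nu)$.

(ii) Assume $\cI(\nu)<\infty$. Let $B_R$ be the centred ball of radius $R$, and put $h:=\nu/\hat\nu$ and $\bar h:=\nu(B_R)/\hat\nu(B_R)$. By \eqref{eq:growth}, $e^{-CR^2}\le\hat\nu\le C$ on $B_R$. The $L^1$ Poincar\'e inequality on the ball gives
\[
\int_{B_R}|h-\bar h|\,d\hat\nu\le e^{CR^2}\int_{B_R}|\nabla h|\,d\hat\nu\le e^{CR^2}\sqrt{\cI(\nu)} .
\]
The second moment bounds give $|\bar h-1|\le C/R^2$ and $\int_{B_R^c}|x|\,d(\nu+\hat\nu)\le C/R$. Thus, for a $1$-Lipschitz $\phi$ with $\phi(0)=0$,
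\[
\Big|\int\phi\,d(\nu-\hat\nu)\Big|\le R\int_{B_R}|h-\bar h|\,d\hat\nu+|\bar h-1|\int|x|\,d\hat\nu+\frac CR\le e^{CR^2}\sqrt{\cI(\nu)}+\frac CR .
\]

(iii) Convexity gives $\int(U_\mu-U_\nu)\,d(\nu-\mu)\le0$. Since $\hat\nu=\nu$, \eqref{eq:sym} yields
\[
\cW_1^2(\hat\mu,\nu)\le C\int(U_\mu-U_\nu)\,d(\mu-\hat\mu)\le C\cW_1(\mu,\nu)\,\cW_1(\mu,\hat\mu).
\]
We conclude with the triangle inequality and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Take $K=2L$. Since $H(\mu)\ge-\frac\lambda2\int|x|^2d\mu-C$, second moments are bounded on $\{\cE\le E_0\}$. By Lemma~\ref{lem:diss} and \eqref{eq:tal}, the second moments of $m_t$ are bounded uniformly in $t$. Hence $(m_t)$ is relatively compact for $\cW_1$, with limit points in $\Pc_2$. By \eqref{eq:MFL}, it is also uniformly continuous in $t$.

(i) Put $d(t):=\cW_1(m_t,\hat\mu_t\otimes\cN)$ and $\eta(t)^2:=\fF(m_t)-\cE_\tau(\mu_t)$. For $\eta>\eta(t)$, Lemma~\ref{lem:ekeland} with $\nu_0=\mu=\mu_t$ gives $\nu$ such that
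\[
\cE(\nu)\le E_0,\qquad\cW_2(\nu,\mu_t)\le\eta,\qquad\sqrt{\cI(\nu)}\le(1+1/\tau)\eta .
\]
By \eqref{eq:tal} and Lemma~\ref{lem:static}\,(i) and (ii), there is $C\ge1$ such that, for all $R\ge1$,
\[
d(t)\le\sqrt{2\cV(m_t)}+\cW_1(\mu_t,\nu)+\cW_1(\nu,\hat\nu)+\cW_1(\hat\nu,\hat\mu_t)\le C/R+e^{CR^2}\eta .
\]
Let $\eta\downarrow\eta(t)$ and take $R=2C/\e$. Then $d(t)>\e$ implies $\eta(t)>\frac\e2e^{-4C^3/\e^2}$. Theorem~\ref{thm:decay} and Markov's inequality give
\[
\mathrm{Leb}\{d>\e\}\le\frac{16E_0}{\g\e^2}\,e^{8C^3/\e^2}\le e^{C'/\e^2}.
\]
The function $d$ is uniformly continuous by Lemma~\ref{lem:static}\,(i), so $d(t)\to0$. By the same lemma every limit point of $(m_t)$ lies in $\cS$. Compactness now gives the remaining claims.

(ii) By Lemma~\ref{lem:static}\,(iii), $\cS$ has a single element $m_*=\mu_*\otimes\cN$. Convexity gives $\cE(\nu)-\cE(\mu_*)\ge H(\nu|\mu_*)$, so $m_*$ is the unique minimizer of $\fF$. Since $\cW_1(\mu_t,\hat\mu_t)\le d(t)$, Lemma~\ref{lem:static}\,(i) and (iii) give
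\[
\cW_1(m_t,m_*)\le d(t)+C\cW_1(\mu_t,\mu_*)\le Cd(t).
\]
The first bound thus follows from (i). As $\cW_1(m_t,m_*)$ is bounded, its average over $[0,T]$ is at most $\e+Ce^{C/\e^2}/T$. For large $T$ we take $\e^2=2C/\log T$; for bounded $T\ge2$ the claim is trivial.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exp} and Corollary~\ref{cor:flat}}

The following lemma is a Hamilton--Jacobi computation in the spirit of \cite{BGL}.

\begin{lem}\label{lem:envelope}
Under Assumption~\ref{as:main} and \eqref{eq:PL}, we have $(1+\rho\tau)\cE_\tau\le\cE$ for all $\tau>0$.
\end{lem}

\begin{proof}
Fix $\mu$ and set $e(\tau):=\cE_\tau(\mu)$. This function is finite and concave in $1/\tau$, hence locally Lipschitz. Fix $\tau$. For each $\eta>0$, Lemma~\ref{lem:ekeland} gives $\nu_\eta$ such that, with $w_\eta:=\cW_2(\mu,\nu_\eta)$,
\[
e(\tau)\le\cE(\nu_\eta)+\frac{w_\eta^2}{2\tau}\le e(\tau)+\eta^2,\qquad2\rho\,\cE(\nu_\eta)\le\cI(\nu_\eta)\le\Big(\eta+\frac{w_\eta}\tau\Big)^2 .
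\]
The $w_\eta$ are bounded as $\eta\to0$; let $w$ be a limit point. Using $\nu_\eta$ as a competitor at $\tau'>\tau$, we obtain
\[
e(\tau)\le\frac{1+\rho\tau}\rho\,\frac{w^2}{2\tau^2},\qquad e(\tau')\le e(\tau)-\Big(\frac1\tau-\frac1{\tau'}\Big)\frac{w^2}2 .
\]
Hence $e'(\tau)\le-\rho e(\tau)/(1+\rho\tau)$ almost everywhere. So $(1+\rho\tau)e(\tau)$ is non-increasing, and its limit at $0$ is at most $\cE(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(i) Let $m_0$ be regular and $\tau=(\g^2+K)^{-1}$. By Lemma~\ref{lem:envelope},
\[
\fF(m_t)-\Phi(t)\ge\frac{\rho\tau}{1+\rho\tau}\,\fF(m_t)=\frac\rho{\g^2+\rho+K}\,\fF(m_t).
\]
Then \eqref{eq:lyap} gives $\Lambda'\le-c\Lambda$. For almost all $s<t$,
\[
\fF(m_t)\le2\Lambda(t)\le2e^{-c(t-s)}\Lambda(s)\le4e^{-c(t-s)}\fF(m_0).
\]
Letting $s\to0$ gives \eqref{eq:exp} for almost every $t$, and then for every $t$ by monotonicity. General initial laws are handled by \eqref{eq:approx} and lower semicontinuity.

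By \eqref{eq:speed} and \eqref{eq:exp}, $\mu_t$ converges in $\cW_2$ to some $\mu_\infty$, and $\cW_2(\mu_t,\mu_\infty)\le\frac2c\sqrt{8\fF(m_0)}\,e^{-ct/2}$. With \eqref{eq:tal} we get the stated bound for $m_\infty:=\mu_\infty\otimes\cN$. Lower semicontinuity gives $\fF(m_\infty)=0$. The law $m_\infty$ is invariant because it is the limit of a trajectory of a continuous semiflow.

(ii) Let $\mu$ have compact support and $J^2:=\cI(\mu)<\infty$. Then $\sqrt\mu\in H^1$ and $H(\mu)<\infty$, so $m_0:=\mu\otimes\cN$ is regular, with $\fF(m_0)=\cE(\mu)$. Put $D(t):=\frac12\cW_2^2(\mu_t,\mu)$. Displacement convexity of $H$ gives
\[
H(\mu_t)\ge H(\mu)+\E\big[\nabla\log\mu(X)\cdot(Y-X)\big]
\]
for the optimal coupling $(X,Y)$ of $\mu$ and $\mu_t$; see \cite{OV} or \cite[Section 10.4]{AGS}. Adding \eqref{eq:K}, and using $\fF(m_t)\le\cE(\mu)$, we get
\begin{equation}\label{eq:HWI}
\cV(m_t)\le\cE(\mu)-\cE(\mu_t)\le J\sqrt{2D}+KD .
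\end{equation}
Proposition~\ref{prop:EVI} with $\nu=\mu$ then gives
\[
D''+\g D'\le3J\sqrt{2D}+4KD\le k(t):=\tfrac32J^2+(3+4K)D .
\]
By \eqref{eq:speed}, $D(0)=0$ and $D'(t)=O(t)$. Integrating twice, $D(t)\le T\int_0^tk$ for $t\le T$. Gronwall's lemma gives $D(T)\le\frac32T^2e^{(3+4K)T^2}J^2$. By hypothesis $\cE(\mu_T)\le\fF(m_T)\le\frac12\cE(\mu)$, so \eqref{eq:HWI} yields
\[
\tfrac12\cE(\mu)\le J\sqrt{2D(T)}+KD(T)\le C(T,K)\,\cI(\mu).
\]
For a general $\mu$ with $\cI(\mu)<\infty$, apply this to $\mu^R\propto\chi_R^2\mu$, with the cutoffs of Proposition~\ref{prop:EVI}. We have $\sqrt{\mu^R}\to\sqrt\mu$ in $H^1$ and in $L^2(|x|^2dx)$. Hence $\mu^R\to\mu$ in $\cW_2$ and $\cI(\mu^R)\to\cI(\mu)$. Lower semicontinuity of $\cE$ ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Conditions (a) and (c) give \eqref{eq:K} with $K=K_0+\iota$. The P\L\ inequality comes from a known argument; see \cite{Chi,NWS} for $\iota=0$, and compare \cite{MR}. Let $\mu,\nu$ have finite entropy, and put $x^2:=H(\mu|\hat\mu)$, $y^2:=H(\nu|\hat\mu)$ and $q:=\iota/\rho_0<1$. The LSI implies Talagrand's inequality \cite{OV}, so $\cW_2(\mu,\nu)\le\sqrt{2/\rho_0}\,(x+y)$. By (c),
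\[
(F+H)(\mu)-(F+H)(\nu)\le x^2-y^2+q(x+y)^2\le\frac{x^2}{1-q}.
\]
Thus $F+H$ is bounded from below. By (b), $x^2\le\cI(\mu)/(2\rho_0)$, which gives \eqref{eq:PL} with $\rho=\rho_0-\iota$. Finally $\rho+K=\rho_0+K_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

Both parts rest on a flux bound. Let $I\subset\R$ be an interval, and start from $m_0=m_*(\cdot\,|\,x\in I)$. The dynamics is linear and preserves $m_*$, so $m_t\le m_*/\mu_*(I)$. For smooth bounded $\phi$ with compactly supported derivative,
\[
\Big|\frac d{dt}\E\phi(X_t)\Big|\le\E|\phi'(X_t)V_t|\le\frac1{\mu_*(I)}\int|\phi'|\,d\mu_* .
\]
Letting $\phi$ approximate the indicator of $I$, we obtain, for every $\g$,
\begin{equation}\label{eq:flux}
\mu_t(I)\ge1-\frac t{\mu_*(I)}\sum_{x\in\partial I}\mu_*(x).
\end{equation}

(i) Let $U$ be even and $I=(0,\infty)$, so that $\fF(m_0)=\log2$. At $t=1/(8\mu_*(0))$, \eqref{eq:flux} gives $\mu_t(I)\ge3/4$. Pinsker's inequality then gives $\fF(m_t)\ge1/8$. Hence
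\[
c\le8\mu_*(0)\log(8B),
\]
and it suffices to find an admissible even $U$ with $\mu_*(0)\le C\rho/\sqrt{\rho+K}$.

For $a\ge1$, let $\pi_a$ be the equal mixture of the Gaussian laws with variance $1$ and means $\pm a$. Its potential has second derivative $1-a^2/\cosh^2(ax)\ge-a^2$, and $\pi_a(0)\le e^{-a^2/2}$. By the criterion of Bobkov and G\"otze \cite{BG}, the inverse of its LSI constant is at most a universal multiple of
\[
\sup_{x>0}\ \pi_a([x,\infty))\,\log\frac1{\pi_a([x,\infty))}\,\int_0^x\frac{dy}{\pi_a(y)} .
\]
Put $r:=(x-a)_+$. The product of the first two factors is at most $C(1+r)e^{-r^2/2}$. The integral is at most $C\big(e^{a^2/2}/a+e^{r^2/2}/(1+r)\big)$. Hence $\pi_a$ satisfies the LSI with constant $\rho_a:=c_0ae^{-a^2/2}$, where $c_0$ is universal.

The ratio $a^2/\rho_a$ takes every value in $[C_1,\infty)$, where $C_1:=\sqrt e/c_0$. If $K\ge C_1\rho$, choose $a$ with $a^2/\rho_a=K/\rho$, and let $\mu_*$ be $\pi_a$ dilated by the factor $a/\sqrt K$. Then $U''\ge-K$, the LSI holds with constant $\rho$, and $\mu_*(0)\le\rho/(c_0\sqrt K)$. If $K<C_1\rho$, take $U=\rho x^2/2$, for which $\mu_*(0)\le\sqrt\rho$. In both cases $\mu_*(0)\le C\rho/\sqrt{\rho+K}$.

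(ii) Let $\kappa:\R\to[0,1]$ be smooth, zero near $0$ and equal to $1$ for $|x|\ge1$. Set
\[
U(x):=x^2\Big(1+2\kappa(x)\big(1-\cos(2\pi\log_2|x|)\big)\Big).
\]
Then $U\ge x^2$ and $U''$ is bounded. Let $R=2^k$ be large and $I=[R/\sqrt2,\sqrt2R]$. We have $U\le R^2+C$ on $[R,R+1/R]$, and $U\ge\frac52R^2$ on $\partial I$. Therefore
\[
\mu_*(I)\ge\frac{e^{-R^2}}{CR},\qquad\frac1{\mu_*(I)}\sum_{x\in\partial I}\mu_*(x)\le e^{-R^2}.
\]
Take $m_0:=(1-R^{-2})m_*+R^{-2}m_*(\cdot\,|\,x\in I)$. By convexity of the entropy, $\fF(m_0)\le R^{-2}\log(1/\mu_*(I))\le2$. By linearity and \eqref{eq:flux}, $\mu_t(I)\ge1/(2R^2)$ for $t\le\frac12e^{R^2}$. Testing against the $1$-Lipschitz function $(x-R/2)_+$, we find for such $t$
\[
\cW_1(m_t,m_*)\ge\frac1{2R}\Big(\frac1{\sqrt2}-\frac12\Big)-O\big(e^{-R^2/5}\big)>\frac1{10R}.
\]
Given a small $\e$, choose $k$ with $1/(20\e)<R\le1/(10\e)$. \qed

\end{document}
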